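# Exact universality of orbit numbers and class numbers of unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossmann proved that the point count of any scheme over $\mathbf Z$ is congruent modulo $q^n$ to a combination of class numbers, or of numbers of linear orbits, of unipotent groups. He left open whether equality is possible. We prove exact formulae that use a single group, and we show that their coefficients are optimal. We also determine, up to a polynomial summand and finitely many characteristics, exactly which functions of $q$ are orbit numbers or class numbers of unipotent groups over $\mathbf Q$.

## 1. Introduction

Unless stated otherwise, schemes are separated and of finite type over $\mathbf Z$. Write $\#Y$ for the function $q\mapsto|Y(\mathbf F_q)|$ on prime powers, and let $\mathcal C$ be the ring of integer combinations of such functions. For a group scheme $G$, let $k(G)$ be the number of conjugacy classes of $G(\mathbf F_q)$, as a function of $q$. If $G$ lies in the unitriangular group $\mathrm U_N$, let $o(G)$ be the number of orbits of $G(\mathbf F_q)$ on $\mathbf F_q^N$. For groups over $\mathbf Q$, these functions are well defined in almost all (that is, all but finitely many) characteristics. Put
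$$\Delta=(q-1)(q^2-1).$$

An alternating bilinear map $*\colon V\times V\to W$ of finitely generated free abelian groups has a *Baer group scheme* [RV, §2.4]. It is unipotent of class at most two, its $R$-points are $(V\oplus W)\otimes R$, and the commutator of $(v,w)$ and $(v',w')$ is $(0,v*v')$.

### Previous results

Boston–Isaacs [BI] and O'Brien–Voll [OV] gave groups whose class numbers involve the point counts of certain Pfaffian hypersurfaces. Halasi and Pálfy [HP] proved wildness results for counting matrices with rank constraints, and showed that pattern groups of class two can have non-polynomial class numbers. The strongest result I know for arbitrary schemes is the following. Its proof uses the universality theorem of Belkale and Brosnan [BB].

**Theorem** (Rossmann [R, Theorem A]). *For every scheme $Y$ and $n\ge1$ there are finitely many Baer group schemes $G_i$, commutative group schemes $M_i\le \mathrm U_{d_i}$, and $f_i,g_i\in\mathbf Z[q^{\pm1}]$ such that, for all $q$, the sums below are integers and*
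$$\#Y\equiv\sum_i f_i\,k(G_i)\equiv\sum_i g_i\,o(M_i)\pmod{q^n}.\tag{1}$$

The groups in that proof depend on $n$. Rossmann leaves open whether (1) can be made an equality, possibly with a larger ring of coefficients.

### New results

**Theorem 1.** *Let $Y$ be any scheme.*

*(a) There are a closed commutative subgroup scheme $M$ of some $\mathrm U_N$ and $P\in\mathbf Z[q]$ such that, for all $q$,*
$$o(M)=P+(q-1)^2\,\#Y.$$

*(b) There are a Baer group scheme $G$ and $P\in\mathbf Z[q]$ such that, for all $q$,*
$$k(G)=P+q\Delta\,\#Y.$$

*(c) There are a unipotent group scheme $H$ over $\mathbf Z[1/6]$ of class at most three and $P\in\mathbf Z[q]$ such that, for all $q$ prime to $6$,*
$$k(H)=P+\Delta\,\#Y.$$

Thus (1) becomes an equality once $q^2-1$ is inverted. Moreover, $(q-1)^2$ and $\Delta$ are units of $\mathbf Z[[q]]$. Truncating their inverses recovers (1), with each sum involving only the trivial group and one other group, independent of $n$.

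Theorem 1 has a converse.

**Theorem 2.** *For every algebraic group $G\le \mathrm U_N\otimes\mathbf Q$ there are schemes $Y,Y'$ such that, in almost all characteristics,*
$$o(G)=q^N-(q-1)^2\,\#Y,\qquad k(G)=q^{\dim G}-\Delta\,\#Y'.$$
*Up to adding elements of $\mathbf Z[q]$ and ignoring finitely many characteristics, the orbit numbers of unipotent groups over $\mathbf Q$ are exactly the functions $(q-1)^2\#Y$, and their class numbers are exactly the functions $\Delta\,\#Y$, where $Y$ ranges over all schemes.*

This answers [R, Question 1.1] up to a polynomial summand. We do not determine which polynomial summands occur.

One fixed scheme shows that all three multipliers in Theorem 1 are optimal. Let $Y_0=\mu_3\sqcup(\mathbf A^1\setminus\mu_7)$, so that
$$\#Y_0=q+\gcd(3,q-1)-\gcd(7,q-1).$$

**Theorem 3.** *Let $P,c\in\mathbf Z[q]$ and $G\le\mathrm U_N\otimes\mathbf Q$. Equalities below are understood in almost all characteristics.*

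*(a) If $o(G)=P+c\,\#Y_0$, then $(q-1)^2$ divides $c$.*

*(b) If $k(G)=P+c\,\#Y_0$, then $\Delta$ divides $c$.*

*(c) If in (b) the group $G$ has class at most two, then $q\Delta$ divides $c$.*

*(d) $\#Y_0$ is not a $\mathbf Z[q^{\pm1}]$-linear combination of orbit numbers and class numbers of unipotent groups over $\mathbf Q$.*

So class three is necessary in Theorem 1(c), and (1) cannot be made an equality with its original coefficient ring.

Section 7 gives two further results. It computes the rings introduced in [R, §3.6], and it realises the Poincaré series of every projective scheme in a class-counting zeta function. No proof below uses [BB].

## 2. Two equations suffice

Write $\varphi\sim\varphi'$ if $\varphi-\varphi'\in\mathbf Z[q]$. Let $Z(f_1,\dots,f_s)$ denote a zero scheme in affine space, and let $\mathbf 1_E$ be the indicator of a condition $E$.

**Proposition 4.** *For every $\varphi\in\mathcal C$ there are $n\ge1$, $r\ge2$ and $F,h\in\mathbf Z[x_1,\dots,x_n,t_1,\dots,t_r]$ with the following properties, where $\tau=t_1\cdots t_r$.*

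*(i) $F=1$ wherever some $t_i$ vanishes, and $h=1$ wherever at least two of the $t_i$ vanish.*

*(ii) $\varphi\sim\#Z(F)+\#Z(\tau,h)=\#Z(\tau F,hF)$.*

*Proof.* If $b\in\mathbf F_q^m$ has exactly $j$ zero coordinates, then
$$\Bigl|\Bigl\{s\in(\mathbf F_q^\times)^m:1+\sum_i b_is_i=0\Bigr\}\Bigr|
=T_m+(-1)^m\frac{1-(1-q)^j}{q},\tag{2}$$
where $T_m=((q-1)^m-(-1)^m)/q\in\mathbf Z[q]$. Indeed, by orthogonality of additive characters the left side equals $q^{-1}\bigl((q-1)^m-(q-1)^j(-1)^{m-j}\bigr)$.

*Step 1: signed hypersurface counts.* For an integer polynomial $f$ in a specified set of $n$ variables, put $\nu(f)=(-1)^n\#Z(f)$. Every scheme has a finite partition into locally closed affine subschemes. Also,
$$\mathbf 1_{f_1=\dots=f_s=0}=\sum_{S\subseteq\{1,\dots,s\}}(-1)^{|S|}\,\mathbf 1_{\prod_{i\in S}f_i\ne0}.$$
Hence the $\nu(f)$ generate the additive group $\mathcal C/\mathbf Z[q]$.

For new variables $y,z$ we have $\#Z(yf-1)=q^n-\#Z(f)$ and $\#Z(yz+f)=(q-1)q^n+q\,\#Z(f)$. Therefore
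$$\nu(yf-1)\sim\nu(f),\qquad \nu(yz+f)\sim q\,\nu(f).$$
Adjoining an unused variable multiplies $\nu(f)$ by $-q$. We draw two conclusions:

* The number of variables can be increased at will without changing $\nu$ modulo $\mathbf Z[q]$.
* Every element of $q\mathcal C$ is equivalent to a sum of terms $\nu(f)$, all with coefficient $+1$.

*Step 2: only one negative term is needed.* Write $\varphi\sim\sum_i\nu(f_i)-\sum_{j=1}^m\nu(g_j)$. We may assume that $m\ge1$, since $\nu(1)=0$, and that all $g_j$ have the same variables. With new variables $s_j$, put
$$f_0=s_1\cdots s_m\Bigl(1+\sum_j s_jg_j\Bigr).$$
By (2) and the binomial theorem,
$$\#Z(f_0)\sim(-1)^m\sum_{\emptyset\ne S\subseteq\{1,\dots,m\}}(-q)^{|S|-1}\,\#Z(g_j:j\in S).$$
Thus $\nu(f_0)-\sum_j\nu(g_j)\in\mathbf Z[q]+q\mathcal C$. By Step 1, after enlarging the list of the $f_i$,
$$\varphi\sim\nu(f_1)+\dots+\nu(f_r)-\nu(f_0).$$
We may assume that $r\ge2$ and that $f_0,\dots,f_r$ all have the variables $x_1,\dots,x_n$, where $n\ge 1$ and $n+r$ is odd.

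*Step 3: assembling the terms.* Put $\tau_i=\tau/t_i$. Reading indices modulo $r$, set
$$F=1+\tau(f_0+t_2+\dots+t_r),\qquad
h=1+\sum_{i=1}^r\tau_i\Bigl(f_i+\sum_{j\ne i,i+1}t_j\Bigr).$$
Property (i) is clear. It shows that $Z(\tau F,hF)$ is, on points, the disjoint union of $Z(F)$ and $Z(\tau,h)$.

For $b\in\mathbf F_q$ and $m\ge 1$, all solutions of $1+t_1\cdots t_m(b+t_2+\dots+t_m)=0$ lie in $(\mathbf F_q^\times)^m$. The substitution $s_1=t_1\cdots t_m$, $s_j=s_1t_j$ $(j\ge2)$ is a bijection of this torus. So by (2) there are $T_m+(-1)^m\mathbf 1_{b=0}$ solutions.

Apply this to $F$ with $m=r$, and to each $h|_{t_i=0}$ with $m=r-1$. The sets $Z(t_i,h)$ are pairwise disjoint by (i), so
$$\#Z(F)\sim(-1)^r\#Z(f_0)=-\nu(f_0),\qquad
\#Z(\tau,h)\sim(-1)^{r-1}\sum_{i=1}^r\#Z(f_i)=\sum_{i=1}^r\nu(f_i).$$
This proves (ii). ∎

## 3. Proof of Theorem 1(a) and (b)

### 3.1 A class number formula

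We recall a standard computation; compare [OV]. Let $\mathfrak g=V\oplus W$ be a Lie ring, free of finite rank over $\mathbf Z$, with $[\mathfrak g,\mathfrak g]\subseteq W$. We use two kinds of group scheme $G$ for which $G(\mathbf F_q)=\mathfrak g\otimes\mathbf F_q$ as a set.

* If $W$ is central, take the Baer group scheme of the bracket.
* If $\mathfrak g$ has class at most three, take the group over $\mathbf Z[1/6]$ given by the Baker–Campbell–Hausdorff formula.

In both cases two elements commute exactly when their bracket is zero. In the second case this holds because conjugation by $b$ sends $b'$ to $b'+(1+\tfrac12\operatorname{ad}b)[b,b']$, and $1+\tfrac12\operatorname{ad}b$ is invertible.

For $\lambda\in\operatorname{Hom}(W,\mathbf F_q)$, let $\omega_\lambda(b,b')=\lambda([b,b'])$, an alternating form on $\mathfrak g\otimes\mathbf F_q$. By orthogonality of characters, the number of commuting pairs is $q^{2\operatorname{rk}\mathfrak g-\operatorname{rk}W}\sum_\lambda q^{-\operatorname{rank}\omega_\lambda}$. Dividing by the group order gives
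$$k(G)=\sum_{\lambda\in\operatorname{Hom}(W,\mathbf F_q)}q^{\operatorname{rk}V-\operatorname{rank}\omega_\lambda}.\tag{3}$$

Let $A$ be a matrix of integer linear forms, and let $W$ be the module of all integer linear forms in its variables. Let $V(A)$ be the free abelian group with one basis vector for each row and each column of $A$. Define an alternating map $V(A)\times V(A)\to W$ as follows: a row paired with a column gives the corresponding entry of $A$, while two rows, or two columns, give zero. Call its Baer group scheme $G_A$. Here $\lambda$ is an assignment $a$ of values to the variables, and $\operatorname{rank}\omega_\lambda=2\operatorname{rank}A(a)$.

### 3.2 Linearising equations

The following device is in the spirit of Valiant's determinantal representations [V]. The feature we need is that the rank is also controlled at infinity.

Let $f_1,\dots,f_s\in\mathbf Z[x_1,\dots,x_n]$ with $n\ge2$ and $s\ge1$. Choose $D$ larger than $s$ and all $\deg f_j$. Introduce an unknown $\xi_w$ for each word $w$ of length at most $D$ in the letters $1,\dots,n$, including the empty word. Let $d$ be the number of these words, let $e=n^D$, and let $x^w$ be the monomial corresponding to $w$.

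Choose integer linear forms $\ell'_j(\xi)$, involving only words of length less than $D$, with $\ell_j'((x^w)_w)=f_j(x)$. Choose distinct words $w_0,\dots,w_s$, each consisting of $D-1$ letters $1$ and one letter $2$. Put $\ell_j=\ell_j'+\xi_{w_j}-\xi_{w_0}$. Then $\ell_j((x^w)_w)=f_j(x)$ as well.

With $a=(x_0,x_1,\dots,x_n)$, consider the equations
$$x_0\xi_{wi}-x_i\xi_w=0\qquad(|w|<D,\ 1\le i\le n),\tag{4}$$
$$x_0\ell_j(\xi)=0\qquad(1\le j\le s).\tag{5}$$
Write them as $\xi A(a)=0$, where $A$ is a $d\times(d+s-1)$ matrix of integer linear forms. Let $\kappa(a)$ be the dimension of the solution space over $\mathbf F_q$.

If $x_0\ne0$, then (4) says that $\xi_w=(x/x_0)^w\xi_\emptyset$, and (5) becomes $f_j(x/x_0)\xi_\emptyset=0$. If $x_0=0$ and $a\ne0$, the system says exactly that $\xi_w=0$ for $|w|<D$. Hence
$$\kappa(a)=\begin{cases}\mathbf 1_{f_1(x/x_0)=\dots=f_s(x/x_0)=0}&\text{if }x_0\ne0,\\ e&\text{if }x_0=0,\ a\ne0,\\ d&\text{if }a=0.\end{cases}\tag{6}$$
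For every $m\ge1$ it follows that
$$S_m:=\sum_{a\in\mathbf F_q^{n+1}}q^{m\kappa(a)}
=q^{md}+(q^n-1)q^{me}+(q-1)q^n+(q-1)(q^m-1)\,\#Z(f_1,\dots,f_s).\tag{7}$$

### 3.3 The groups

By Proposition 4, $\#Y\sim\#Z(f_1,f_2)$ for two suitable polynomials. Let $A$ be the corresponding $d\times(d+1)$ matrix.

**Part (a).** Let $M=\mathbf G_a^{d+1}$ act linearly on $\mathbf A^{n+1}\times\mathbf A^d$ by
$$(a,b)\cdot\mu=\bigl(a,\ b+(A(a)\mu)^{\top}\bigr).$$
This defines a homomorphism $M\to\mathrm U_{n+1+d}$. Its off-diagonal block consists of the coefficients of the bilinear form $\xi A(a)\mu$ in $(a,\xi)$.

Denote the coordinates of $\mu$ by $\mu_{w,i}$ and $\mu_j$, following (4) and (5). For $i\ge1$, the coefficient of $x_i\xi_w$ is $-\mu_{w,i}$. For $j\ge1$, the coefficient of $x_0\xi_{w_j}$ is $\mu_j+\mu_{w,i}$, where $w_j=wi$. Thus $\mu$ is recovered from its matrix by a $\mathbf Z$-linear map, and the homomorphism is a closed immersion.

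The orbits with first component $a$ are the $q^{\kappa(a)}$ cosets of the column space of $A(a)$. Therefore $o(M)=S_1\sim(q-1)^2\#Y$.

**Part (b).** By (3),
$$k(G_A)=\sum_a q^{2d+1-2(d-\kappa(a))}=qS_2\sim q\Delta\,\#Y.\qquad∎$$

## 4. Proof of Theorem 1(c)

The factor $q$ above arises because $A$ is not square. We now use only square matrices. Brackets of length three will switch the equation $h=0$ on only when some $t_i$ vanishes.

Take $F,h$ from Proposition 4 for $\varphi=\#Y$, and put $a=(x_0,x,t)$. Applying §3.2 to the single polynomial $F$, in the $n+r$ variables $(x,t)$, gives a square matrix $A_0(a)$.

### The matrix $B$

Apply §3.2 also to $h$, obtaining $d$, $e$, the equations (4) and a linear form $\ell$. Introduce two more unknowns $u,\rho$ and two more variables $y,z$. Let $B(a,y,z)$ be the square matrix of size $d+2$ whose rows correspond to the unknowns $\xi_w,u,\rho$, and whose columns are the equations (4) followed by
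$$x_0\xi_\emptyset-yu=0,\qquad x_0(\rho-\ell(\xi)+u)=0,\qquad z\rho-x_0u=0.$$
The variable $y$ occurs only in row $u$, and $z$ occurs only in the last column. Deleting this row and this column leaves a square matrix $B^\circ(a)$ of size $d+1$.

For $x_0=1$, the equations give $\ell(\xi)=yuh$, then $\rho=(yh-1)u$, and finally $(z(yh-1)-1)u=0$. Hence
$$\operatorname{corank}B=\mathbf 1_{z(yh-1)=1},\qquad\operatorname{corank}B^\circ=0\qquad(x_0=1).\tag{8}$$
For $x_0=0$, put $\kappa=e$ if $a\neq0$ and $\kappa=d$ if $a=0$. Then
$$\operatorname{corank}B=\kappa+\mathbf 1_{y=0}+\mathbf 1_{z=0},\qquad\operatorname{corank}B^\circ=\kappa+1\qquad(x_0=0).\tag{9}$$

### The Lie ring

Let $W$ be the module of integer linear forms in $a,y_1,z_1,\dots,y_r,z_r$. We use bold letters for variables regarded as basis vectors of $W$. Put
$$V_0=V(A_0),\qquad V_i=V(B(a,y_i,z_i))\quad(1\le i\le r),\qquad
\mathfrak g=V_0\oplus\dots\oplus V_r\oplus W.$$
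For $i\ge1$, let $u_i,u_i'\in V_i$ be the basis vectors belonging to row $u$ and to the last column. Give each $V_i$ the bracket of §3.1, and also set
$$[u_i,\mathbf y_i]=[u_i',\mathbf z_i]=\mathbf t_i\qquad(1\le i\le r).$$
All brackets of basis vectors not determined by these rules and antisymmetry are zero.

We check the Jacobi identity. For basis vectors, $[[b_1,b_2],b_3]$ can be nonzero in only two cases:

* $b_3=u_i$ and $[b_1,b_2]$ involves $\mathbf y_i$. Then $u_i\in\{b_1,b_2\}$.
* $b_3=u_i'$ and $[b_1,b_2]$ involves $\mathbf z_i$. Then $u_i'\in\{b_1,b_2\}$.

So all double brackets of three distinct basis vectors vanish. The Jacobi expression is alternating and trilinear, so it vanishes identically. All double brackets lie in the span of the central elements $\mathbf t_i$, so $\mathfrak g$ has class at most three. Let $H$ be the associated group scheme over $\mathbf Z[1/6]$.

### The class number

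For $\lambda=(a,(y_i,z_i)_i)$, the form $\omega_\lambda$ is the orthogonal sum of a zero form, its restriction to $V_0$, and its restrictions to $E_i=V_i\oplus\langle\mathbf y_i,\mathbf z_i\rangle$. The restriction to $E_i$ depends only on $(a,y_i,z_i)$. Thus (3) gives
$$k(H)=\sum_a q^{2\operatorname{corank}A_0(a)}\prod_{i=1}^r w_i(a),\qquad
w_i(a)=\sum_{y_i,z_i\in\mathbf F_q}q^{2(d+2)-\operatorname{rank}(\omega_\lambda|E_i)}.\tag{10}$$

If $t_i=0$, the rank on $E_i$ is $2\operatorname{rank}B(a,y_i,z_i)$.

If $t_i\ne0$, then $\mathbf y_i$ pairs nontrivially with $u_i$ and with no other basis vector, and likewise $\mathbf z_i$ with $u_i'$. Use them to clear all other entries in the rows and columns of $u_i,u_i'$ in the Gram matrix. This shows that the rank is $4+2\operatorname{rank}B^\circ(a)$. Consequently
$$w_i(a)=\begin{cases}\sum_{y,z}q^{2\operatorname{corank}B(a,y,z)}&\text{if }t_i=0,\\[2pt] q^{2\operatorname{corank}B^\circ(a)}&\text{if }t_i\ne0.\end{cases}$$

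By (6) and (9), a term of (10) with $x_0=0$ is a polynomial in $q$ that depends only on which coordinates of $a$ vanish. These terms therefore sum to an element of $\mathbf Z[q]$. By homogeneity, the remaining terms sum to $q-1$ times the sum over $x_0=1$.

Let $x_0=1$. The equation $z(yh-1)=1$ has $q-1+\mathbf 1_{h=0}$ solutions $(y,z)$. Put $\alpha=q^2+(q^2-1)(q-1)$. By (6) and (8),
$$q^{2\operatorname{corank}A_0}=1+(q^2-1)\mathbf 1_{F=0},\qquad
w_i=\begin{cases}\alpha+(q^2-1)\mathbf 1_{h=0}&\text{if }t_i=0,\\1&\text{if }t_i\ne0.\end{cases}$$
Suppose that exactly $j$ of the $t_i$ vanish. By Proposition 4(i), in each of the cases $j=0$, $j=1$ and $j\ge2$, the term of (10) equals
$$\alpha^j+(q^2-1)\bigl(\mathbf 1_{F=0}+\mathbf 1_{\tau=h=0}\bigr).$$
Summing over $(x,t)$ gives, for $q$ prime to $6$,
$$k(H)\sim\Delta\bigl(\#Z(F)+\#Z(\tau,h)\bigr)\sim\Delta\,\#Y.\qquad∎$$

## 5. Proof of Theorem 2

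The argument is a geometric version of P. Hall's congruence for finite $p$-groups, which says that the class number and the order agree modulo $(p-1)(p^2-1)$.

Let $E$ be an $N$-dimensional representation of $G$ over $\mathbf Q$. Let $\Gamma=G\times\mathbf G_m$ act on $E\setminus\{0\}$, with $\mathbf G_m$ acting by scalars. Elements of $G$ have no eigenvalue other than $1$, so the stabilisers satisfy $\Gamma_v=G_v\times1$. They are geometrically connected, being unipotent groups in characteristic zero.

Rosenlicht's theorem [Ro] says that a variety with an algebraic group action has a dense stable open subset admitting a geometric quotient over the ground field. By Noetherian induction, $E\setminus\{0\}$ is a finite disjoint union of locally closed $\Gamma$-stable subvarieties $X_j$ over $\mathbf Q$ such that:

* there is a surjective morphism $X_j\to Y_j$ whose geometric fibres are the $\Gamma$-orbits;
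* all $G$-orbits in $X_j$ have the same dimension $i_j$.

Choose integral models. These properties and the geometric connectedness of the stabilisers are constructible [EGA, §9], so they hold in almost all characteristics.

In such a characteristic, Lang's theorem shows that the $\mathbf F_q$-points above any point of $Y_j(\mathbf F_q)$ form exactly one $\Gamma(\mathbf F_q)$-orbit. Since $\Gamma_v=G_v\times1$, this orbit splits into $q-1$ orbits of $G(\mathbf F_q)$. Each has size $q^{i_j}$, because a connected unipotent group of dimension $m$ over $\mathbf F_q$ has $q^m$ points. Thus
$$|E(\mathbf F_q)/G(\mathbf F_q)|=1+(q-1)\sum_j\#Y_j,\qquad q^N=1+(q-1)\sum_jq^{i_j}\#Y_j.$$
Subtracting gives
$$|E(\mathbf F_q)/G(\mathbf F_q)|=q^N-(q-1)\sum_j(q^{i_j}-1)\,\#Y_j.\tag{11}$$
The quotient $(q^i-1)/(q-1)$ counts a disjoint union of affine spaces. This proves the formula for $o(G)$.

In large characteristic, the exponential map identifies conjugacy classes with adjoint orbits. A linear map and its contragredient fix equally many vectors, so by the orbit-counting lemma there are equally many coadjoint orbits. Apply (11) to the coadjoint representation. Its orbits have even dimension, and for even $i$ the quotient $(q^i-1)/(q^2-1)$ also counts a disjoint union of affine spaces. This proves the formula for $k(G)$.

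By Proposition 4, the negative of a point count is equivalent to a point count. The last assertion of Theorem 2 now follows from these two formulae and Theorem 1(a),(c). ∎

## 6. Proof of Theorem 3

**Lemma 5.** *Let $P,c,E\in\mathbf Z[q]$ with $E$ monic. If $E(p)$ divides $P(p)+c(p)|Y_0(\mathbf F_p)|$ for almost all primes $p$, then $E$ divides $c$.*

*Proof.* We have $|Y_0(\mathbf F_p)|=p$ for $p\equiv2\pmod{21}$, and $|Y_0(\mathbf F_p)|=p+2$ for $p\equiv4\pmod{21}$. Both residue classes contain infinitely many primes. If $E(p)$ divides $Q(p)$ for infinitely many $p$, where $Q\in\mathbf Z[q]$, then division with remainder shows that $E$ divides $Q$. So $E$ divides both $P+cq$ and $P+c(q+2)$. It therefore divides $2c$, and hence $c$. ∎

By Theorem 2, in almost all characteristics we have the integer congruences $o(G)\equiv q^N \pmod{(q-1)^2}$ and $k(G)\equiv q^{\dim G}\pmod\Delta$. Lemma 5 gives (a) and (b).

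A relation as in (d) would make $q^s\#Y_0$ congruent to a polynomial modulo $(q-1)^2$ for some $s\ge0$. This contradicts Lemma 5.

For (c), it remains to show that $c(0)=0$. A unipotent group over $\mathbf Q$ is determined by its Lie algebra, so $G$ is isomorphic to the generic fibre of a Baer group scheme. Let $m=\operatorname{rk}W$ and $\delta=\operatorname{rk}V$. Let $f$ be the determinant of $\omega_\lambda|V$, a possibly zero integer form of degree $\delta$ in $m$ variables. For almost all $p$ and all $q=p^r$, formula (3) gives
$$k(G)\equiv|\{a\in\mathbf F_q^m:f(a)\ne0\}|\pmod p.\tag{12}$$

We next derive the classical Hasse–Witt trace congruence for this count (compare [K]). Let $\mathcal S\subseteq\mathbf F_p[x_1,\dots,x_m]$ be the span of the monomials $x^u$ of degree $\delta$ with all $u_i>0$. Its dimension is independent of $p$. Let $\psi$ be the linear map that sends $x^{pu}$ to $x^u$ for every $u$, and all other monomials to zero.

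The map $T(g)=\psi(f^{p-1}g)$ preserves $\mathcal S$. Since $\psi(g_1^pg_2)=g_1\psi(g_2)$, we have $T^r(g)=\psi^r(f^{q-1}g)$. Hence the trace of $T^r$ on $\mathcal S$ is the sum of the coefficients in $f^{q-1}$ of the monomials $x^{(q-1)u}$ with all $u_i>0$.

The sum $\sum_{a\in\mathbf F_q}a^i$ is $-1$ if $i$ is a positive multiple of $q-1$, and is zero otherwise. So (12) gives, in characteristic $p$,
$$k(G)=\sum_{a\in\mathbf F_q^m}f(a)^{q-1}=(-1)^m\operatorname{Tr}(T^r).$$

Now take a large prime $p\equiv2\pmod{21}$. It has order $2$ modulo $3$ and order $3$ modulo $7$. Let $\zeta\in\overline{\mathbf F}_p$ be a primitive cube root of unity. In $\overline{\mathbf F}_p$ we have
$$\gcd(3,p^r-1)=2+(-1)^r,\qquad\gcd(7,p^r-1)=3+2\zeta^r+2\zeta^{2r}.$$
Thus, for all $r\ge1$,
$$(-1)^m\operatorname{Tr}(T^r)=P(0)+c(0)\bigl(-1+(-1)^r-2\zeta^r-2\zeta^{2r}\bigr).$$

Let $n_{-1}$ and $n_\zeta$ be the algebraic multiplicities of $-1$ and $\zeta$ as eigenvalues of $T$. The sequences $(\gamma^r)_{r\ge1}$ for distinct $\gamma\ne0$ are linearly independent. Hence
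$$n_{-1}\equiv(-1)^mc(0),\qquad n_\zeta\equiv-2(-1)^mc(0)\pmod p.$$
So $p$ divides $2n_{-1}+n_\zeta$, an integer between $0$ and $2\dim\mathcal S$. For $p>2\dim\mathcal S$ this forces $n_{-1}=0$, and so $p$ divides $c(0)$. There are infinitely many such primes, so $c(0)=0$. ∎

## 7. Two further results

### 7.1 Rossmann's rings

For a linear map $\theta\colon\mathbf Z^l\to\mathrm M_{d\times d'}(\mathbf Z)$ and $m\ge1$, put
$$\operatorname{ask}({}^m\theta)=q^{-l}\sum_{a\in\mathbf F_q^l}|\ker\theta(a)|^m,$$
where matrices act on row vectors. Let $L=\mathbf Z[q^{\pm1}]$. The following $L$-algebras are defined in [R, §3.6]:

* $\mathfrak X=\mathcal C[q^{-1}]$;
* ${}^m\mathfrak A$, the $L$-span of all $\operatorname{ask}({}^m\theta)$;
* ${}^m\mathfrak A_{\rightarrowtail}$, the span of those with $\theta$ split injective;
* ${}^-\mathfrak A$, which equals the $L$-span of the class numbers of Baer group schemes.

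It is left open there whether the inclusion ${}^2\mathfrak A_{\rightarrowtail}\subseteq\mathfrak X$ is strict.

**Corollary 6.** *For all $m\ge1$,*
$${}^m\mathfrak A_{\rightarrowtail}={}^m\mathfrak A=L+(q-1)(q^m-1)\mathfrak X.$$
*Moreover, ${}^-\mathfrak A={}^2\mathfrak A\subsetneq{}^1\mathfrak A\subsetneq\mathfrak X$.*

*Proof.* Let $D_j\subseteq\mathbf P^{l-1}$ be the closed locus where $\dim\ker\theta(a)\ge j$. Then
$$q^l\operatorname{ask}({}^m\theta)=q^{md}+q^l-1+(q-1)(q^m-1)\sum_{j=1}^dq^{m(j-1)}\#D_j.$$
This gives ${}^m\mathfrak A\subseteq L+(q-1)(q^m-1)\mathfrak X$. The map $a\mapsto A(a)$ of §3.2 is split injective, because each variable occurs, up to sign, as an entry. So (7) and Proposition 4 give $L+(q-1)(q^m-1)\mathfrak X\subseteq{}^m\mathfrak A_{\rightarrowtail}$.

The class number of a Baer group scheme is a power of $q$ times the number of pairs $(v,v')$ with $v*v'=0$. Linearly dependent pairs contribute a polynomial. Independent pairs contribute $|\mathrm{GL}_2(\mathbf F_q)|=q\Delta$ times the point count of the scheme of isotropic planes. Hence ${}^-\mathfrak A\subseteq L+\Delta\mathfrak X$, and Theorem 1(b) gives equality.

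Finally, Lemma 5 shows that $\#Y_0\notin{}^1\mathfrak A$ and $(q-1)^2\#Y_0\notin{}^2\mathfrak A$. ∎

### 7.2 Class-counting zeta functions

Rossmann and Voll [RV, §1.3] note that it is unknown how erratically the local factors of class-counting zeta functions can vary. The next theorem shows that they capture the whole Poincaré series of any projective scheme, at every place.

**Theorem 7.** *Let $X$ be a projective scheme over $\mathbf Z$. There are a Baer group scheme $G$ and integers $d\ge1$ and $s$ with the following property. Let $\mathfrak O$ be any compact discrete valuation ring, with uniformiser $\pi$ and residue field of size $q$. Put $R_j=\mathfrak O/\pi^j$, and let $k_j$ be the class number of $G(R_j)$. Then*
$$\sum_{j\ge0}k_j\,(q^{-s}T)^j=
\frac{1-T+(1-q^{-1})(1-q^{-2})\sum_{j\ge1}|X(R_j)|\,(q^3T)^j}{(1-q^dT)(1-q^{2d}T)}.$$

*Proof.* After a Veronese embedding, $X\subseteq\mathbf P^{d-1}$ is defined as a scheme by finitely many integer quadratic forms $Q_l$. Choose integer bilinear forms $\beta_l$ with $\beta_l(a,a)=Q_l(a)$. Let $A(a)$ be the $d\times d'$ matrix of the system
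$$\xi_ia_{i'}-\xi_{i'}a_i=0\quad(i<i'),\qquad\beta_l(\xi,a)=0\quad(\text{all }l).$$
Take $G=G_A$ and $s=d'-d$. For $a\in R_j^d$, let $K_j(a)$ be the number of solutions $\xi\in R_j^d$. Put $\sigma_j=\sum_aK_j(a)^2$, so that $\sigma_0=1$.

For $j\ge1$, the ring $R_j$ has an additive character that is nontrivial on its minimal ideal. With this character, the computation of §3.1 shows that $k_j$ is the sum over $a$ of the product of the sizes of the left and right kernels of $A(a)$. By Smith normal form, $k_j=q^{sj}\sigma_j$.

Let $j\ge1$. A vector with no unit coordinate is uniquely of the form $\pi a'$ with $a'\in R_{j-1}^d$, and $K_j(\pi a')=q^dK_{j-1}(a')$. These vectors contribute $q^{2d}\sigma_{j-1}$ to $\sigma_j$.

If $a$ has a unit coordinate, the solutions are $\xi=\gamma a$ with $\gamma Q_l(a)=0$ for all $l$. So $K_j(a)=q^v$, where $v\le j$ is maximal such that all $Q_l(a)\equiv0\pmod{\pi^v}$. For $1\le i\le j$, the number of such $a$ with $v\ge i$ is $q^{d(j-i)}(1-q^{-1})q^i|X(R_i)|$. Since $q^{2v}=1+(1-q^{-2})\sum_{i=1}^vq^{2i}$, we obtain
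$$\sigma_j-q^{2d}\sigma_{j-1}=(q^d-1)q^{d(j-1)}+(1-q^{-1})(1-q^{-2})\sum_{i=1}^jq^{d(j-i)+3i}|X(R_i)|.$$
Multiplying by $T^j$ and summing over $j\ge1$ proves the theorem. ∎
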